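\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large {\bf High energy $ZH$ production in gluon-gluon and photon-photon
collisions to all orders in QCD, and its sensitivity to Higgs compositeness}}
\end{center}

\vspace*{0.5cm}
\begin{center}
{\bf Abstract}
\end{center}

The processes $gg\to ZH$ and $\gamma\gamma\to ZH$ test Higgs compositeness
because their one loop triangle and box diagrams cancel at high energy in the SM.
Using a Ward identity and standard soft-collinear factorization, we show that
this cancellation holds at every order in $\alpha_s$, for all logarithms and
constant terms, up to corrections of relative order $m_t^2/s$.
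We then sum to all orders the leading top mass logarithms of the compositeness
signal and of the SM amplitudes with a transverse $Z$.
For opposite gluon helicities the sum is a new function. It agrees with the one
known from $gg\to H$ at two loops and departs from it at three loops, where
the coefficient has the opposite sign. At $90^\circ$ we obtain a simple all order
expression for the fraction of longitudinal $Z$ production.

\clearpage

\section{INTRODUCTION}

In the Composite Standard Model picture \cite{CSM} the Higgs and Goldstone bosons
have SM couplings at low energy, and their structure shows up through form factors.
Renard \cite{Renard} observed that $gg\to ZH$ and $\gamma\gamma\to ZH$ respond
strongly to such a form factor. For equal initial helicities and a longitudinal
$Z$, the triangle and the box each contain a term $m_t^2\ln^2(s/m_t^2)$. These terms
cancel in the SM, and a form factor spoils the cancellation. That analysis, and its
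extension to a composite top quark \cite{Renard2}, use the one loop amplitudes of
\cite{oneloop}.

QCD corrections double the $gg\to ZH$ cross section \cite{NLO}, so one needs to know
what they do to the cancellation and to the SM terms which survive it.
The two loop amplitudes have been expanded at high energy in \cite{DMS}. Their
leading logarithm was identified in eq.(3.4) of \cite{NLO}: an amplitude
behaving as $m_t^2\ln^2(s/m_t^2)$ is multiplied by
\bq
1+\frac{C_A-C_F}{6}\,\frac{\alpha_s}{4\pi}\ln^2\frac{s}{m_t^2}\ . \label{twoloop}
\eq
Logarithms of this kind come from the exchange of a soft quark. They have been summed
for $H\to\gamma\gamma$ and $gg\to H$ \cite{KY,LP,LN,LNSW} and studied for
Higgs plus jet production \cite{LPR}. For $gg\to HH$ the leading power is
understood to all orders \cite{HH}, and the power suppressed double logarithms are
treated in \cite{HHsub}. For $gg\to ZH$ the summation has been mentioned as
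a task for the future \cite{Aspen}. The only all order proposal known to us is a
conjecture for a different limit, with an off-shell $Z$ and a soft Higgs boson
\cite{conj}.

In this paper we treat on-shell production at fixed angle, to all orders in $\alpha_s$.
We show that the triangle-box cancellation is complete at every order, and we sum the
leading logarithms of the transverse amplitudes and of the compositeness signal.
Eq.(\ref{twoloop}) might suggest that all these sums are given by the function
found for $gg\to H$. We will see that this fails from three loops on.

Our derivations use the usual all order tools of perturbative QCD, namely the
expansion in hard, collinear and soft regions and its factorization
\cite{Sterman,LN,LNSW,HH}. We take this framework as given.\\

Contents: Section 2 states the SM results and derives those for a longitudinal $Z$.
Section 3 sums the double logarithms. Section 4 includes the form factor, and
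Section 5 concludes.

\section{THE $gg\to ZH$ AMPLITUDES AT HIGH ENERGY}

We work at the lowest electroweak order, with all fermions massless except the top
quark, of mass $m$. The amplitudes $F_{\lambda\lambda'\tau}$ have gluon helicities
$\lambda,\lambda'=\pm$ and $Z$ helicity $\tau=0,\pm1$, and the unit colour matrix is
removed. The angle between the first gluon and the $Z$ is $\theta$, and $p$ is the
final c.m. momentum. CP invariance and Bose statistics give \cite{Renard}
\bq
F_{-\lambda,-\lambda',-\tau}=-(-1)^\tau F_{\lambda\lambda'\tau}\ ,\qquad
F_{\lambda\lambda'\tau}(\theta)=(-1)^\tau F_{\lambda'\lambda\tau}(\pi-\theta)\ .
\label{sym}
\eq
The infrared poles form a factor common to all helicities. We subtract them minimally
and quote results at the scale $\mu^2=s$.

We let $s\to\infty$ at fixed $0<\theta<\pi$ and fixed $m,m_Z,m_H$. With $v=246$ GeV,
define
\bq
\eta=\frac{m}{\sqrt s}\ ,\qquad L=\ln\frac{s}{m^2}\ ,\qquad
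x=\frac{\alpha_s}{4\pi}L^2\ ,\qquad K=\frac{\alpha_s m^2}{4\pi v^2}\ .
\eq
The symbol $O(\eta^n)$ allows for powers of $L$ at each order in $\alpha_s$.
The symbol $\simeq$ means equality of the leading logarithms $K\alpha_s^nL^{2n+2}$
for all $n$, up to a conventional phase.\\

{\bf Results}\\

For a longitudinal $Z$ and equal gluon helicities, the triangle and the box are each of
order $KL^2$, but at every order in $\alpha_s$ their sum is
\bq
F_{\pm\pm0}=K\,O(\eta^2)\ . \label{cancel}
\eq
The amplitudes $F_{\pm\mp0}$ are of order $K$ and contain only the mass logarithms
already present in $gg\to HH$ at leading power.

The transverse amplitudes are $K\,O(\eta)$. At this order $F_{++-}$ has no leading
logarithm, and
\begin{align}
F_{+++}&\simeq KL^2\,\frac{m_Z}{\sqrt{2s}}\;2\cot\theta\;\;
g\big((C_A-C_F)x\big)\ ,\label{Fppp}\\
F_{+-\pm}&\simeq KL^2\,\frac{m_Z}{\sqrt{2s}}\,
\Big(\cot\frac\theta2\Big)^{\pm1}\,G(x)\ .\label{Fpm}
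\end{align}
Here
\bq
g(z)=2\int_0^1\! da\int_0^{1-a}\!db\;e^{2zab}=1+\frac z6+\frac{z^2}{45}+\dots
\eq
is the function of \cite{KY,LP}. The new function is
\begin{align}
G(x)&=2h(x)-g(-C_Fx)\ ,\label{G}\\
h(x)&=4\int_0^{1/2}\!db\int_b^{1-b}\!da\;e^{(C_A-2C_F)x\,ab}\,
\cosh\big[C_Ax\,b(a-b)\big]\ .\label{h}
\end{align}
In particular only $F_{\pm\mp0}$ survive as $\eta\to0$. The helicity conservation
rule \cite{hc}, which in general is only approximate in the SM, is thus
asymptotically exact for this process at every order of QCD.\\

{\bf Power counting}\\

Each region of a diagram consists of a hard part, of jets along the external bosons and
of a soft part. The hard part is expanded in all masses. We do not count the
Yukawa coupling $m/v$ as a mass insertion. At leading power each gluon jet joins the
hard part through one physical gluon, and the colourless bosons attach directly
to the hard part.

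A mass insertion in the hard part costs a factor $\eta$. A jet which emits a soft
momentum $\ell\sim m$ has virtuality $\sqrt s\,\ell$. Dimensional analysis and boost
invariance along its axis then give it the factor $\eta^{(N-1+T)/2}$, where $N$ is the
number of physical partons joining it to the hard part and $T$ is the twist of its
insertions. A mass counts one unit of $T$. A soft quark field or a soft gluon
field strength counts at least one, and eikonal gluons count zero.
Half-integer powers arise only from spinors, so $N-1+T$ is even for a jet which
emits an even number of soft quarks. A jet with $N>1$ and $T=0$ is scaleless.
The terms of relative order $\eta$ are therefore of four types:
\begin{enumerate}
\item[(a)] one mass insertion in the hard part;
\item[(b)] one jet with two partons and $T=1$, from a mass or a soft gluon;
\item[(c)] one jet with a single gluon and $T=2$;
\item[(d)] two jets, each with a single quark, which exchange a soft quark.
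\end{enumerate}
All other corrections are $O(\eta^2)$. This includes the regions with two separate hard
scatterings \cite{Landshoff}, which are $O(\eta^3)$.\\

{\bf The longitudinal amplitudes}\\

The vector coupling of the $Z$ drops out by charge conjugation. In the Landau gauge
the $s$-channel $Z$ exchange vanishes by the Landau-Yang theorem \cite{Altenkamp}.
The interactions which remain are
\bq
{\cal L}=-\frac Hv\,S+\frac{G^0}{v}\,P+\frac{m_Z}{v}Z_\mu
\Big(H\partial^\mu G^0-G^0\partial^\mu H-\frac12A^\mu\Big)\ ,
\eq
with $S=m\bar tt$, $P=im\bar t\gamma_5t$ and
$A^\mu=\sum_f2T^3_f\,\bar f\gamma^\mu\gamma_5f$. This current has no anomaly, and we
renormalize so that its chiral symmetry is respected.

Let $\Pi=\la0|P(0)|gg\ra$, which vanishes unless $\lambda=\lambda'$. The diagrams
with an $s$-channel $G^0$, called triangles at any order, contribute only to $\tau=0$:
\bq
F^\triangle_{\lambda\lambda'0}=i\,\frac{2p}{\sqrt s}\,\frac{\Pi}{v^2}\ .\label{tri}
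\eq
All other diagrams, called boxes, add up to $m_Z\,\epsilon_Z^*\cdot B$.
We also need the boxes $F^G$ of the process $gg\to G^0H$. They are
\begin{align}
B^\mu&=\frac{i}{2v^2}\int d^4y\;e^{ip_Hy}\la0|T\,A^\mu(0)S(y)|gg\ra\ ,\\
F^G&=-\frac{i}{v^2}\int d^4y\;e^{ip_Hy}\la0|T\,P(0)S(y)|gg\ra\ .
\end{align}
From $\partial\cdot A=2P$ and $[\int d^3x\,A^0,S]=2iP$ one gets the Ward identity
\bq
p_Z\cdot B=-iF^G-i\,\Pi/v^2\ .
\eq
As in the equivalence theorem \cite{CG}, write
$\epsilon_L=p_Z/m_Z-m_Z\,n/(E_Z+p)$ with $n=(1,-\hat p_Z)$. This gives the exact relation
\bq
F_{\lambda\lambda'0}=i\Big(\frac{2p}{\sqrt s}-1\Big)\frac{\Pi}{v^2}
-iF^G_{\lambda\lambda'}-\frac{m_Z^2}{E_Z+p}\;n\cdot B\ .\label{exact}
\eq
The first term is $K\,O(\eta^2)$, since $2p/\sqrt s=1-O(\eta^2)$. So the triangle is
cancelled by the contact term of the Ward identity.

The last term is also $K\,O(\eta^2)$. Indeed, at leading power the only Yukawa vertex
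of $B^\mu$ would be an uncompensated chirality flip in a massless hard part.
Hence $B^\mu$ is of order $K/\sqrt s$ rather than $K/m$.

It remains to study $F^G$ through order $\eta$. It has two Yukawa vertices, so it
is even in the propagator mass and type (a) vanishes. Consider next a jet along
$H$ or $G^0$ which is of type (c), or of type (b) with a mass. It joins the hard part
through gluons, or through a quark pair of leading twist and zero helicity, which
conserves chirality. The other Yukawa vertex is then the only chirality flip in
the hard part, and these terms vanish too.

In all remaining terms both Yukawa vertices lie in a part of the diagram which is
evaluated at $m=m_Z=m_H=0$ and which has at most one open quark line.
A closed massless line with one flip vanishes, so the two vertices are on the same
massless line. Between them there are $r$ propagators and $r-1$ gauge vertices,
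which is an odd number of $\gamma$ matrices. Moving $\gamma_5$ from one vertex to
the other therefore exchanges $G^0$ and $H$ and changes the sign:
\bq
F^G_{\lambda\lambda'}(\theta)=-F^G_{\lambda\lambda'}(\pi-\theta)+K\,O(\eta^2)\ .
\eq
For $\lambda=\lambda'$, Bose statistics requires $F^G$ to be even under
$\theta\to\pi-\theta$. Thus $F^G_{\pm\pm}=K\,O(\eta^2)$, and (\ref{exact}) gives
(\ref{cancel}).

For $\lambda=-\lambda'$, eq.(\ref{exact}) gives $F_{\pm\mp0}=-iF^G_{\pm\mp}$ up to
$K\,O(\eta^2)$. Its leading power is a massless amplitude, with two
$\overline{\rm MS}$ Yukawa couplings at $\mu^2=s$, times the jet and soft factors of the
two gluons. These factors do not depend on the colourless final state, so they are
those of $gg\to HH$ and the summation of \cite{HH} applies unchanged. The double
logarithms (\ref{twoloop}) are absent from these dominant amplitudes.

\section{SUMMATION OF THE DOUBLE LOGARITHMS}

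The transverse amplitudes are $m_Z\,\epsilon_Z^*\cdot B$, so they start with the
terms (a)--(d). A leading logarithm needs two powers of $L$ from every loop.
In (a), in (c), and in (b) with two gluons, the hard part has only boson legs,
including $Z$ or $H$. It then starts with a quark loop which gives no logarithm.
In (b) with a quark pair, the quark loop gives one collinear logarithm. It gives a
second one only when a quark becomes soft, and this is region (d).
The leading logarithms thus come from (d), with a soft top quark supplying
the factor $m$.\\

{\bf Soft quark coefficients}\\

Take all momenta outgoing and lightlike, with $s_{ij}=(p_i+p_j)^2$. The vertices are
$\Gamma=\slashed\epsilon$ for a gluon, $\slashed\epsilon\gamma_5$ for the $Z$ and $1$
for the Higgs boson. Let the soft line of a one loop box join the bosons $i$ and $j$,
and call the other two $k$ and $r$. The soft numerator reduces to $m$, and the
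soft momentum can be dropped in the other numerators and in the hard propagator.
This defines
\bq
c_{ij}=\frac1{s_{ij}}\left\{\frac{{\rm Tr}\big[\Gamma_i\,\slashed p_i\,\Gamma_r\,
(\slashed p_j+\slashed p_k)\,\Gamma_k\,\slashed p_j\,\Gamma_j\big]}{s_{jk}}
+(k\leftrightarrow r)\right\}\ .\label{cij}
\eq
Denote the virtualities of the two lines next to the soft one by
\bq
\sqrt s\,\ell_i=s\,e^{-aL}\ ,\qquad \sqrt s\,\ell_j=s\,e^{-bL}\ .
\eq
The three remaining denominators give the scalar triangle, whose double logarithm is
\bq
\frac1{s_{ij}}\int^{\sqrt s}\frac{d\ell_i}{\ell_i}\frac{d\ell_j}{\ell_j}\,
\Theta(\ell_i\ell_j-m^2)=\frac{L^2}{s_{ij}}\int_{a,b>0,\ a+b<1}da\,db
=\frac{L^2}{2s_{ij}}\ .\label{C0}
\eq
The two orientations of the loop are equal by charge conjugation. Restoring the
couplings,
\bq
F\simeq\frac{Km_ZL^2}{4}\sum_{i<j}c_{ij}\,w_{ij}(x)\ ,\label{master}
\eq
where $w_{ij}=1+O(x)$ contains the higher orders.

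We use spinors with $s_{ij}=\la ij\ra[ji]$, $\gamma_5|i\ra=|i\ra$ and
$\gamma_5|i]=-|i]$. For a reference momentum $q$,
\bq
\slashed\epsilon_i^{\,+}=\sqrt2\,\frac{|i]\la q|+|q\ra[i|}{\la qi\ra}\ ,\qquad
\slashed\epsilon_i^{\,-}=\sqrt2\,\frac{|i\ra[q|+|q]\la i|}{[iq]}\ ,
\eq
so that $\slashed\epsilon_i^{\,+}\slashed p_i=-\slashed p_i\slashed\epsilon_i^{\,+}
=\sqrt2\,|i][i|$. Label the Higgs boson by 4. The c.m. polarizations of the $Z$
correspond to $q=p_4$. In $c_{i4}$ the hard amplitude does not contain the Higgs
boson and is gauge invariant, so there the references are free.

Most of the coefficients vanish. For a pair of vectors with opposite helicities,
$\slashed p_j\slashed\epsilon_j\slashed\epsilon_i\slashed p_i=0$. For a pair
$(i^+,j^+)$ with a third vector $k^+$ and $q=p_4$, the two terms of (\ref{cij})
are proportional to $[i|\slashed p_j+\slashed p_k|4\ra=0$ and to $\la44\ra=0$.
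For a pair $(i^+,4)$ the trace vanishes if the other two helicities are
both positive (take $q=p_4$) or both negative (take $q=p_i$).
So three equal outgoing helicities give no leading logarithm, which is the
statement made for $F_{++-}$.

Up to parity, the only other case has vector helicities $(1^+,2^+,3^-)$, and only
$c_{12}$, $c_{14}$, $c_{24}$ survive. Leaving out $\gamma_5$ for the moment,
\begin{align}
s_{12}\,c_{12}&=2\sqrt2\left(\frac{[12]^2[24]}{[23][34]}
+\frac{[12][14]\la34\ra}{[34]\la24\ra}\right)=-\Phi\,s_{13}-\Phi\,s_{23}\ ,\label{c12}\\
s_{14}\,c_{14}&=2\sqrt2\;\frac{[12][14]\la34\ra}{[34]\la24\ra}=-\Phi\,s_{14}\ ,
\qquad \Phi=\frac{2\sqrt2\,[12]^3}{s_{12}\,[13][23]}\ .
\end{align}
We used momentum conservation in the form
\bq
\frac{[24]}{[34]}=-\frac{s_{13}[12]}{s_{12}[13]}\ ,\qquad
\frac{[14]}{[34]}=\frac{s_{23}[12]}{s_{12}[23]}\ ,\qquad
\frac{\la34\ra}{\la24\ra}=-\frac{[12]}{[13]}\ .
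\eq
Since $\Phi$ is odd under $1\leftrightarrow2$, one has $c_{24}=-c_{14}=\Phi$.

Now restore $\gamma_5$. It leaves $c_{14}$ and $c_{24}$ unchanged, because
$\gamma_5|4\ra=|4\ra$ and
$\slashed\epsilon^{\,+}\gamma_5\slashed p=\slashed\epsilon^{\,+}\slashed p$.
In (\ref{c12}) it reverses the sign of the first term if the $Z$ is boson 3,
and of both terms if the $Z$ is boson 2. Labelling $w$ by the species of the pair,
\begin{align}
Z=3:&\qquad\sum c_{ij}w_{ij}=\Phi\Big(\frac{s_{13}-s_{23}}{s_{12}}\,w_{gg}
-w_{gH}+w_{gH}\Big)\ ,\label{case1}\\
Z=2:&\qquad\sum c_{ij}w_{ij}=-\Phi\,\big(w_{gZ}+w_{gH}-w_{ZH}\big)\ .\label{case2}
\end{align}
The first line describes $F_{+++}$. There $s_{12}=s$, the ratio of invariants is
$\cos\theta$ and $|\Phi|=4\sqrt2/(\sqrt s\sin\theta)$.
The second line describes $F_{+--}$ if $s_{12}=-s\sin^2(\theta/2)$, in which case
$|\Phi|=2\sqrt2\tan(\theta/2)/\sqrt s$. Then $F_{+-+}$ follows from (\ref{sym}).\\

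{\bf Gluon corrections}\\

Let $C_i$ be the colour Casimir of boson $i$, equal to $C_A$ for a gluon and to $0$ for
$Z$ and $H$. In $gg\to H$ and $H\to\gamma\gamma$ one has $C_i=C_j$. Here the two
can differ, because a third leg carries colour.

Region (d) factorizes into a hard amplitude, two jet functions and a soft function,
as in \cite{LN,LNSW}. The hard amplitude produces the bosons $k,r$ and a massless quark
pair along $p_i,p_j$. The jet function $J_i$ turns a fast quark into the boson $i$ and
a soft quark, at a point $y_i$ lying at a distance $1/\ell_i$ along $p_i$.
The soft function contains the quark propagator from $y_j$ to $y_i$ and the Wilson lines
of all fast particles.

The strip $\ell_i\sim\ell_j$ has one logarithm less in (\ref{C0}), so we may take
$\ell_i\ll\ell_j$, that is $a>b$. The soft quark then has energy $\ell_j$ and moves at
a small angle $(\ell_i/\ell_j)^{1/2}$ to leg $i$. The soft function splits in two,
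in the manner of \cite{SCETplus}.
\begin{itemize}
\item Wide angle modes of momentum $\ell_j$ see $y_i$ at infinity. They give a factor
$S_1$ whose only scale is $\ell_j^2$.
\item Modes with the energy and angle of the soft quark see all other legs as one
Wilson line. By boost invariance they give a factor $S_2$ with the scale
$\ell_i\ell_j$. It is linear in $m$ for $\ell_i\ell_j\gg m^2$.
\end{itemize}
There is no factor with the scale $\ell_i^2$. Wide angle modes of momentum $\ell_i$
cannot separate $y_j$ from the origin. For them the fast quark and the soft line
between $0$ and $y_i$ coincide and carry together the colour of boson $i$.
They see only straight infinite Wilson lines, and their integrals are scaleless.

We thus have five factors, each with one scale $\Lambda^2$. Each obeys an
evolution equation whose anomalous dimension is linear in $\ln(\Lambda^2/\mu^2)$.
Its other terms (constants, colour mixing and convolutions at comparable $\ell$)
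give at most one logarithm per loop. They cannot supply a further logarithmic range
of $\ell$, since that would be the overlap with an additional region of order $\eta$.
In the leading approximation each factor is therefore its lowest order value times
\bq
\exp\Big[\frac{\alpha_s}{8\pi}\,\gamma\,\ln^2\frac{\Lambda^2}{\mu^2}\Big]\ ,
\label{factor}
\eq
with
\bq
\begin{array}{c|ccccc}
 &{\rm hard}&J_i&J_j&S_1&S_2\\ \hline
\Lambda^2&s&\sqrt s\,\ell_i&\sqrt s\,\ell_j&\ell_j^2&\ell_i\ell_j\\
\gamma&\gamma_0&\gamma_i&\gamma_j&\gamma'&\gamma''
\end{array}
\eq
For a massless amplitude at fixed angle, $\gamma$ is minus the sum of the Casimirs of
its legs, times the unit matrix in colour space \cite{IR}. So
\bq
\gamma_0=-(2C_F+2C_A-C_i-C_j)\ .
\eq

The other coefficients follow by consistency, a method used for soft quarks
in \cite{MSVZ}. The product of the five factors must have the $\mu$ dependence of
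an amplitude with two external gluons:
\bq
\sum\gamma\,\ln\frac{\Lambda^2}{\mu^2}=-2C_A\ln\frac{s}{\mu^2}\ .
\eq
Comparing the coefficients of $\ln\ell_i$, $\ln\ell_j$ and $\ln\mu$ gives
\bq
\gamma''=-\gamma_i\ ,\qquad \gamma'=\frac{\gamma_i-\gamma_j}{2}\ ,\qquad
\gamma_i+\gamma_j=2\,(2C_F-C_i-C_j)\ .
\eq
A jet function depends only on its own boson. Applying the last relation to the pairs
$gg$, $gZ$ and $gH$, we obtain for all three species
\bq
\gamma_i=2\,(C_F-C_i)\ .\label{jets}
\eq
At $\mu^2=s$ the sum of the exponents (\ref{factor}) is
\begin{align}
E_{ij}&=\frac x2\Big[\gamma_i\,a^2+\gamma_j\,b^2+4\gamma'\,b^2
+\gamma''(a+b)^2\Big]\nonumber\\
&=-2x\Big[(C_F-C_i)\Big(ab-\frac{b^2}2\Big)+(C_F-C_j)\,\frac{b^2}2\Big]\label{area}\\
&=x\Big[(C_i+C_j-2C_F)\,ab+(C_i-C_j)\,b\,(a-b)\Big]\ .\nonumber
\end{align}

The form (\ref{area}) has a simple meaning. The virtual gluons which resolve the fast
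quarks have both light-cone components larger than those of the soft quark.
They fill a rectangle of logarithmic area $ab$. The line of zero c.m. rapidity divides
it into an area $ab-b^2/2$ collinear to $i$ and an area $b^2/2$ collinear to $j$.
In each part the Casimir of the boson is replaced by $C_F$.

The domain $b>a$ is obtained by exchanging $i$ and $j$. Averaging $e^{E_{ij}}$
over the triangle in (\ref{C0}) gives
\bq
w_{ij}=4\int_0^{1/2}\!db\int_b^{1-b}\!da\;e^{(C_i+C_j-2C_F)x\,ab}
\cosh\big[(C_i-C_j)x\,b(a-b)\big]\ .\label{w}
\eq
Hence $w_{gg}=g((C_A-C_F)x)$, $w_{gZ}=w_{gH}=h(x)$ and $w_{ZH}=g(-C_Fx)$.
Inserting these in (\ref{master}), (\ref{case1}) and (\ref{case2}) gives
(\ref{Fppp}) and (\ref{Fpm}).

The same argument applies to $\Pi$, where the only pair is $gg$. The trace
${\rm Tr}[\slashed\epsilon_1\slashed p_1\gamma_5\slashed p_2\slashed\epsilon_2]$ has
modulus $2s$, so that
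\bq
\Pi/v^2\simeq KL^2\,g\big((C_A-C_F)x\big)\ ,\label{Pi}
\eq
as for the scalar form factor of \cite{LP}. At one loop this reproduces the
triangle quoted in \cite{Renard}.\\

{\bf Expansion and checks}\\

With the normalized measure in (\ref{w}), the averages of $ab$, $a^2b^2$ and
$b^2(a-b)^2$ are $1/12$, $1/90$ and $1/360$. Therefore
\begin{align}
h(x)&=1+\frac{C_A-2C_F}{12}\,x+\Big[\frac{(C_A-2C_F)^2}{180}
+\frac{C_A^2}{720}\Big]x^2+\dots\ ,\\
G(x)&=1+\frac{C_A-C_F}{6}\,x+\Big[\frac{(C_A-C_F)^2}{45}
-\frac{C_A^2}{120}\Big]x^2+\dots\ .\label{Gexp}
\end{align}
The functions $G(x)$ and $g((C_A-C_F)x)$ first differ at three loops, by
$-C_A^2x^2/120$. For $SU(3)$ their $x^2$ coefficients are $-43/3240$ and $+5/81$.
They also differ at large $x$. The maxima of the exponents give
$\ln G\to25x/57$ and $\ln g\to5x/6$.

Three known results, none of which was used above, provide checks.
\begin{enumerate}
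\item Eq.(\ref{jets}) agrees with the directly computed photon and gluon jet functions
\cite{LN,LNSW}. For $C_i=C_j$, eq.(\ref{w}) gives the sums of \cite{KY,LP}.
\item Both (\ref{Fppp}) and (\ref{Fpm}) reproduce the two loop result (\ref{twoloop}).
For (\ref{Fpm}) this tests the relative signs in (\ref{case2}), since no single
pair has the required colour factor. It arises as $2\,(C_A-2C_F)/12+C_F/6$.
\item In eq.(28) of \cite{DMS}, one transverse amplitude with opposite gluon helicities
is proportional at high energy to
$\sin\theta\,(1-\cos\theta)(2F_2^--F_3^--F_3^+)$.
The form factor $F_2^-$ gives $F_{+-0}$ and has no $L^2$ term, $F_3^-$ vanishes at
one loop, and $F_3^+$ is even in $\cos\theta$. Our factor
$\tan(\theta/2)=\sin\theta\,(1-\cos\theta)/\sin^2\theta$ has this form.
\end{enumerate}
The $x^2$ term of (\ref{Gexp}) is a prediction. We know of no three loop calculation
in this limit with which to compare it.\\

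{\bf Photon-photon collisions}\\

At the lowest electroweak order only fermion loops contribute to
$\gamma\gamma\to ZH$ \cite{oneloop}. The current $A^\mu$, which includes the leptons,
is still free of anomaly. All the arguments above hold with
$\alpha_s/2\to\alpha N_cQ_t^2$ in $K$ and with $C_i=0$ for every leg.
Eq.(\ref{cancel}) is unchanged. In (\ref{Fppp}), (\ref{Fpm}) and (\ref{Pi}) the
functions $g$ and $G$ are both replaced by $g(-C_Fx)$.

\section{EFFECT OF A COMPOSITENESS FORM FACTOR}

Following \cite{Renard}, multiply the $G^0Z_LH$ and $ZZ_LH$ couplings by a common
bounded form factor $F_H(s)$. These vertices carry no colour, so at every order the only
change is that (\ref{tri}) is multiplied by $F_H$. Eq.(\ref{cancel}) becomes
\bq
F_{\pm\pm0}=i\,\big(F_H(s)-1\big)\,\frac{\Pi}{v^2}+K\,O(\eta^2)\ .\label{signal}
\eq
This relation is not restricted to leading logarithms. It shows that the cancellation
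holds at leading power if and only if $F_H=1$. QCD corrections can neither imitate a form
factor nor compensate for it. If the $Ht\bar t$ coupling is also rescaled by a
constant $\kappa_t$, all boxes are multiplied by $\kappa_t$ and $F_H-1$ is replaced by
$F_H-\kappa_t$.

At leading power the signal does not interfere with the SM, which populates other
helicities. With $d\sigma/d\cos\theta=p\sum|F|^2/(512\pi s^{3/2})$, it adds the
isotropic term
\bq
\Delta\frac{d\sigma}{d\cos\theta}=\frac{K^2L^4}{512\pi s}\;|F_H-1|^2\;
g^2\big((C_A-C_F)x\big)
\eq
to the cross section formed from the subtracted amplitudes, in the leading logarithmic
approximation.\\

{\bf The longitudinal fraction at $90^\circ$}\\

At $\theta=\pi/2$ the relations (\ref{sym}) force $F_{\pm\mp0}$, $F_{\pm\pm+}$ and
$F_{\pm\pm-}$ to vanish. There remain the two amplitudes (\ref{signal}) and four
amplitudes of the type (\ref{Fpm}). The infrared factor cancels in their ratio.
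The longitudinal fraction is $P(Z_L)=R^2/(1+R^2)$, and in the leading logarithmic
approximation
\bq
R=\frac{\sqrt s}{m_Z}\;|F_H(s)-1|\;\frac{g\big((C_A-C_F)x\big)}{G(x)}+O(\eta)\ .
\label{R}
\eq
The denominator never vanishes, since $h\ge1\ge g(-C_Fx)$ gives $G\ge1$.
For $\gamma\gamma\to ZH$ the ratio $g/G$ is replaced by 1, so the leading QCD
logarithms drop out completely.

In the SM, $P(Z_L)$ at $90^\circ$ is therefore $O(\eta^2)$ at all orders. With a form
factor it approaches 1 as soon as $|F_H-1|\gg m_Z/\sqrt s$. For the test function
of \cite{Renard},
\bq
F_H(s)=\frac{(m_Z+m_H)^2+M^2}{s+M^2}\ ,
\eq
and for $g/G$ close to 1, the transition takes place at
\bq
\sqrt s\approx(m_ZM^2)^{1/3}\ ,
\eq
well below the compositeness scale $M$. For $M=5$ TeV this is about $1.3$ TeV.
This number is only indicative, because $L\approx4$ at that energy and the subleading
terms are not small.

\section{CONCLUSIONS}

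We have extended the one loop compositeness test of \cite{Renard} to all orders in QCD.
The triangle is cancelled by the contact term of an axial Ward identity. For equal
helicities, the Goldstone amplitude which is left vanishes through relative order
$m_t/\sqrt s$, by chirality and Bose statistics. A form factor therefore produces the
term (\ref{signal}) in helicity states which the SM leaves empty at leading power.

We have also summed the leading mass logarithms of the amplitudes through order
$m_t/\sqrt s$. The dominant longitudinal amplitudes behave as in $gg\to HH$.
The compositeness signal and $F_{+++}$ follow the function known from $gg\to H$.
The amplitudes $F_{+-\pm}$ follow the new function (\ref{G}), so the common two loop
coefficient (\ref{twoloop}) does not extend to a common sum.

At present energies the difference between the two functions is small. For
$\sqrt s=4$ TeV and $\alpha_s=0.1$ one has $x\approx0.3$, and the difference is below one
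percent. The leading logarithms beyond two loops are thus under control, and
(\ref{Gexp}) provides a test for a three loop calculation. We have not computed the
subleading logarithms, the $O(\eta^2)$ remainder in (\ref{cancel}) or the effect of hard
real radiation. These would be needed for a detailed comparison with data.

\end{document}
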